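\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fm}{\F_{q^m}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\sat}{s_{q^m/q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}

\title{Rank-saturating systems at and near the sphere-covering bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

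\begin{document}

\maketitle

\begin{abstract}
Let $\sat(k,\rho)$ be the least $\Fq$-dimension of a rank-$\rho$-saturating system in $\Fm^k$. Bonini, Borello and Byrne showed that this number is at most $m(k-\rho)+\rho$ and, up to a correction for $q=2$, at least $\ell=\lceil mk/\rho\rceil-m+\rho$. We prove that it is at most $\ell+\lceil\log_q m\rceil+2$ for all parameters. If $q\ge m(\rho-1)$, it is at most $\ell+1$, and this bound is attained in known cases. Finally, it is at most $\ell$ for all sufficiently large $k$, with no divisibility condition. For each $q>2$ and each $m$, this determines $\sat(k,\rho)$ for all but finitely many pairs $(k,\rho)$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Covering problems for linear codes can be phrased in terms of saturating sets in projective spaces. For the rank metric, this translation is due to Bonini, Borello and Byrne \cite{BBB}. An $\Fm$-linear code has rank covering radius $\rho$ precisely when the $\Fq$-span of the columns of a parity-check matrix is a \emph{rank-$\rho$-saturating system}. The least $\Fq$-dimension $\sat(k,\rho)$ of such a system in $\Fm^k$ is therefore the least length of a code with redundancy $k$ and rank covering radius $\rho$. The case $\rho=1$ is solved in \cite{BBB}, so let $2\le\rho\le\min\{k,m\}$ and put
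\[
\ell(k):=\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho .
\]
The main result of \cite{BBB} (Theorems 3.3 and 3.4 there) is
\begin{equation}\label{eq:BBB}
\ell(k)\le \sat(k,\rho)\le m(k-\rho)+\rho ,
\end{equation}
except that the lower bound becomes $\ell(k)-1$ when $q=2$ and $\rho\mid mk-1$. We call this the \emph{binary exception}. The lower bound is a form of the sphere-covering bound; see also \cite{GY}.

\bigskip

Bartoli, Borello and Marino \cite{BBM} proved that $\sat(k,\rho)=\ell(k)$ when $\rho\mid k$. They obtained further bounds from $h$-scattered subspaces, and asked for which parameters the lower bound fails to be tight. It fails for $(m,k,\rho)=(4,3,2)$, where the value is $5=\ell(3)+1$. This was shown for large even $q$ in \cite{BBM} and for all $q$ by Zullo \cite{Zullo}. Other special values come from subgeometries and linear cutting blocking sets \cite{BBB,LLMT}, and Marino, Neri and Vallefuoco \cite{MNV} studied the covering radius of one-dimensional codes. For general $m$ and $\rho\nmid k$, the known upper and lower bounds differ by an amount that grows linearly with $m$. For example, for $m$ odd and $q>2$ they give $(m+5)/2\le\sat(3,2)\le m+1$.

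We show that the lower bound in \eqref{eq:BBB} is always close to the truth. In Theorems \ref{thm:log} and \ref{thm:plusone} we prove that
\begin{align}
\sat(k,\rho)&\le \ell(k)+\lceil\log_q m\rceil+2 &&\text{for all parameters,}\label{eq:A}\\
\sat(k,\rho)&\le \ell(k)+1 &&\text{if } q\ge m(\rho-1).\label{eq:B}
\end{align}
By Zullo's theorem, the term $+1$ in \eqref{eq:B} cannot be dropped, however large $q$ is. In Theorem \ref{thm:exact} we prove that it can be dropped when $k$ is large:
\begin{align}
\sat(k,\rho)&\le \ell(k) &&\text{if } k\ge 17m\rho^3q^{\rho(m-\rho)}.\label{eq:C}
\end{align}
The weaker condition $k\ge 2m\rho^2$ suffices if $\gcd(m,\rho)=1$ or $\rho\mid mk$, and in particular if $m$ or $\rho$ is prime. Outside the binary exception, \eqref{eq:C} is an equality.

The proof of \eqref{eq:A} uses a lower bound for Kakeya sets from \cite{KLSS}. The idea of using such bounds to turn an almost complete covering into a complete one is due to Ordentlich, Regev and Weiss \cite{ORW}, who applied it to lattice coverings. For \eqref{eq:C} we need codes of minimum rank distance at least $m-\rho+1$ that are as short as the Singleton bound allows. When $\rho\mid mk$ these are MRD codes, whose existence in large dimension was recently proved by Giannoni and Neri \cite{GN}. Our contribution is the case $\rho\nmid mk$, in which the Singleton bound has to be rounded. We are not aware of an earlier general existence theorem in that case; see \cite{MNT} for a discussion of particular parameters.

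\bigskip

Section \ref{sec:back} fixes notation and recalls the tools we use. Section \ref{sec:univ} introduces universal systems, which can be added to a saturating system without increasing its radius. The bounds \eqref{eq:A} and \eqref{eq:B} are proved in Section \ref{sec:bounds}. Section \ref{sec:const} constructs universal systems of least dimension and deduces \eqref{eq:C}. The last section collects the results and states what remains open.

\section{Background}\label{sec:back}

Throughout, $q$ is a prime power and $2\le\rho\le\min\{k,m\}$. Subspaces, spans and dimensions are taken over $\Fq$ unless another field is named. We write $\mA$ for the set of $\rho$-dimensional subspaces of $\Fm$. The standard estimate for Gaussian binomial coefficients \cite[Lemma 3.2]{BBB} gives
\begin{equation}\label{eq:gauss}
|\mA|<4q^{\rho(m-\rho)}\le q^{\rho m}.
\end{equation}

\subsection{Rank-saturating systems}

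The \emph{rank} of $\lambda\in\Fm^n$ is the dimension of the span of its entries. An $[n,k]_{q^m/q}$ \emph{system} is an $n$-dimensional subspace of $\Fm^k$ that spans $\Fm^k$ over $\Fm$. We take the characterization in \cite[Theorem 2.3]{BBB} as our definition.

\begin{definition}
A system $\mU=\langle u_1,\dots,u_n\rangle\le\Fm^k$ is \emph{rank-$r$-saturating} if $r$ is the least integer such that every $v\in\Fm^k$ equals $\sum_i\lambda_iu_i$ for some $\lambda\in\Fm^n$ of rank at most $r$.
\end{definition}

For subspaces $A\le\Fm$ and $\mU=\langle u_1,\dots,u_n\rangle\le\Fm^k$, put
\[
A\mU:=\langle au: a\in A,\ u\in\mU\rangle=\Big\{\sum_i\lambda_iu_i:\lambda_1,\dots,\lambda_n\in A\Big\}.
\]
This shows that the definition does not depend on the spanning set. We call $\mU$ \emph{$\rho$-covering} if
\[
\Fm^k=\bigcup_{A\in\mA}A\mU ,
\]
that is, if $\mU$ is rank-$r$-saturating for some $r\le\rho$. The next lemma is a form of \cite[Theorem 3.6(a)]{BBB}. It shows that we never need to compute the radius exactly.

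\begin{lemma}\label{lem:exact}
If $\mU\le\Fm^k$ is $\rho$-covering, then $\sat(k,\rho)\le\dim\mU$.
\end{lemma}

\begin{proof}
Let $n=\dim\mU$. After a change of coordinates, $\mU$ is spanned by the columns of a $k\times n$ matrix $G=[I_k\mid Y]$. Let $G'$ be obtained by replacing one entry $Y_{ij}$ with $0$. Then $G\lambda=G'(\lambda+Y_{ij}\lambda_{k+j}e_i)$, where $e_i$ is a standard basis vector. Hence this replacement raises the saturation radius by at most $1$. Replace the entries of $Y$ one at a time. The radius starts at a value at most $\rho$ and ends at $\min\{k,m\}\ge\rho$, so it equals $\rho$ at some stage. The system at that stage has dimension at most $n$.
\end{proof}

\subsection{Moore matrices and Kakeya sets}

\begin{lemma}\label{lem:moore}
Let $F$ be a finite extension of $\Fq$ and let $a_1,\dots,a_\rho\in F$ be linearly independent. Then
\[
(z_1,\dots,z_\rho)\longmapsto\Big(\sum_i a_iz_i^{q^l}\Big)_{0\le l<\rho}
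\]
is a bijection of $F^\rho$.
\end{lemma}

\begin{proof}
Raise coordinate $l$ to the power $q^{-l}$. The result is the $F$-linear map with matrix $(a_i^{q^{-l}})_{l,i}$. Up to the order of the rows, this is the Moore matrix of the linearly independent elements $a_i^{q^{1-\rho}}$, so it is invertible.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{KLSS}}]\label{thm:kakeya}
Let $1\le j\le N$. If $Z\subseteq\Fq^N$ contains a translate of every $j$-dimensional subspace, then
\[
|Z|\ge\big(1+(q-1)q^{-j}\big)^{-N}q^N .
\]
\end{theorem}

\section{Universal systems}\label{sec:univ}

\begin{definition}
A subspace $\mV\le\Fm^b$ is \emph{$\rho$-universal} if $A\mV=\Fm^b$ for every $A\in\mA$. Such a subspace has dimension at least $\lceil mb/\rho\rceil$, and we call it \emph{optimal} if equality holds.
\end{definition}

Orthogonal complements in $\Fm^b$ (and in $\Fm$) are taken for the nondegenerate $\Fq$-bilinear form $\Tr_{q^m/q}(y\cdot u)$. With this convention,
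\begin{equation}\label{eq:dual}
(A\mV)^\perp=\{y: Ay\subseteq\mV^\perp\}=\{y: y\cdot u\in A^\perp\text{ for all }u\in\mV\}.
\end{equation}

\begin{remark}\label{rem:codes}
By \eqref{eq:dual}, $\mV$ is $\rho$-universal if and only if every one-dimensional $\Fm$-subspace meets $\mV^\perp$ in dimension less than $\rho$. Equivalently, $\mV$ is a system whose associated code has minimum rank distance at least $m-\rho+1$. If $\rho\mid mb$, the optimal ones are thus the systems of MRD codes with parameters $[mb/\rho,b,m-\rho+1]_{q^m/q}$.
\end{remark}

The following proposition isolates the mechanism of \cite[Theorem 2.1]{BBM}.

\begin{proposition}\label{prop:sum}
The following hold.
\begin{itemize}
\item[(a)] The subspace $\Fq^\rho\le\Fm^\rho$ is $\rho$-covering.
\item[(b)] The subspace $\mM:=\{(z,z^q,\dots,z^{q^{\rho-1}}):z\in\Fm\}\le\Fm^\rho$ is $\rho$-universal and optimal.
\item[(c)] Let $\mV$ be $\rho$-universal. If $\mU$ is $\rho$-covering, then so is $\mU\oplus\mV$. If $\mU$ is $\rho$-universal, then so is $\mU\oplus\mV$.
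\end{itemize}
\end{proposition}

\begin{proof}
Any $\rho$ elements of $\Fm$ lie in a member of $\mA$, which gives (a). Part (b) is Lemma \ref{lem:moore}. Part (c) follows from $A(\mU\oplus\mV)=A\mU\oplus A\mV$.
\end{proof}

Since $\ell(k)=\rho+\lceil m(k-\rho)/\rho\rceil$ and $\ell(k+\rho)=\ell(k)+m$, Lemma \ref{lem:exact} and Proposition \ref{prop:sum} give two reductions.

\begin{corollary}\label{cor:reduce}
\begin{itemize}
\item[(a)] If $\Fm^{k-\rho}$ contains an optimal $\rho$-universal subspace, then $\sat(k,\rho)\le\ell(k)$.
\item[(b)] Let $\rho\le k'\le k$ with $k'\equiv k\pmod\rho$. If $\Fm^{k'}$ contains a $\rho$-covering subspace of dimension at most $\ell(k')+e$, then $\sat(k,\rho)\le\ell(k)+e$.
\end{itemize}
\end{corollary}

\begin{example}\label{ex:two}
A subspace is $2$-universal exactly when its orthogonal complement is scattered. Scattered subspaces of dimension $mb/2$ exist in $\Fm^b$ whenever $b\ge2$ and $mb$ is even; see \cite{CMPZ} and the references there. Hence
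\[
\sat(k,2)=\frac{m(k-2)}2+2\qquad\text{for $k\ge4$ and $mk$ even.}
\]
\end{example}

For a single $A$, the equality $A\mV=\Fm^b$ is easy to achieve.

\begin{lemma}\label{lem:random}
Let $\mV$ be spanned by $n$ independent uniformly random vectors of $\Fm^b$, and let $A\in\mA$. Then
\[
\Pr\big(A\mV\ne\Fm^b\big)<\frac{q^{mb-\rho n}}{q-1}.
\]
\end{lemma}

\begin{proof}
A fixed subspace $Y$ lies in $\mV^\perp$ with probability $q^{-n\dim Y}$. By \eqref{eq:dual}, if $A\mV\ne\Fm^b$ then $Ay\subseteq\mV^\perp$ for some $y\ne0$. Here $\dim Ay=\rho$, and there are $(q^{mb}-1)/(q-1)$ choices of $y$ up to scalars in $\Fq$.
\end{proof}

\section{Bounds on the dimension of rank-saturating systems}\label{sec:bounds}

In $\Fq^\rho\oplus\mV$, the first $\rho$ coordinates of a vector generally determine $A$, which is why $\mV$ has to be universal. We now enlarge the first summand slightly. This lets us move $A$, so that $\mV$ has to work only for some members of $\mA$.

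\begin{definition}
Let $\mV\le\Fm^b$. A vector $x=(x_2,\dots,x_\rho)\in\Fm^{\rho-1}$ is \emph{good for $\mV$} if $A\mV=\Fm^b$ for some $A\in\mA$ containing $1,x_2,\dots,x_\rho$.
\end{definition}

\begin{proposition}\label{prop:shift}
Let $\mV\le\Fm^b$ and $H\le\Fm^{\rho-1}$. If every coset of $H$ contains a vector that is good for $\mV$, then
\[
\mU:=\Fq\oplus\big(\Fq^{\rho-1}+H\big)\oplus\mV\le\Fm^{\rho+b}
\]
is $\rho$-covering. Its dimension is at most $\rho+\dim H+\dim\mV$.
\end{proposition}

\begin{proof}
Let $v=(v_1,x,v')\in\Fm\oplus\Fm^{\rho-1}\oplus\Fm^b$. The union of the sets $A\mU$ is closed under multiplication by $\Fm^*$, so we may assume $v_1\in\{0,1\}$. Choose $h\in H$ such that $x+h$ is good, and let $A$ be as in the definition. Write
\[
v=(v_1,x+h,0)-(0,h,0)+(0,0,v').
\]
The first term lies in $A\mU$ because its entries lie in $A$. The second does because $1\in A$, and the third does because $A\mV=\Fm^b$.
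\end{proof}

\begin{theorem}\label{thm:plusone}
Let $b$ be the remainder of $k$ on division by $\rho$. If $q>mb-\lceil mb/\rho\rceil$, and in particular if $q\ge m(\rho-1)$, then
\[
\sat(k,\rho)\le\ell(k)+1 .
\]
\end{theorem}

\begin{proof}
If $b=0$, apply Corollary \ref{cor:reduce}(b) to $\Fq^\rho$. Suppose that $b\ge1$ and put $n=\lceil mb/\rho\rceil$. Fix $A^*\in\mA$ with a basis $1,w_2,\dots,w_\rho$. By Lemma \ref{lem:random} there is a subspace $\mV=\langle u_1,\dots,u_n\rangle$ with $A^*\mV=\Fm^b$. This equality forces $\dim\mV=n$. We can therefore extend $u_1,\dots,u_n$ to a basis of $\Fm^b$ by vectors $w_iu_j$, where $(i,j)$ runs over a set $I$ of size $mb-n$.

Let $x\in\Fm^{\rho-1}$. Using coordinates in this basis, form the polynomial
\[
P(T):=\det\Big(u_1,\dots,u_n,\ \big(x_iu_j+T\,w_iu_j\big)_{(i,j)\in I}\Big)\in\Fq[T].
\]
It is monic of degree $mb-n<q$, so $P(t)\neq0$ for some $t\in\Fq$. For this $t$, the vectors $u_j$ and $(x_i+tw_i)u_j$ span $\Fm^b$. Hence $x+tw$ is good for $\mV$, where $w=(w_2,\dots,w_\rho)$.

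Proposition \ref{prop:shift} with $H=\langle w\rangle$ gives a $\rho$-covering subspace of $\Fm^{\rho+b}$ of dimension at most $\rho+1+n=\ell(\rho+b)+1$. Now apply Corollary \ref{cor:reduce}(b).
\end{proof}

\begin{example}
Let $\Fm=\Fq(\gamma)$ and $q>\lfloor m/2\rfloor$. Taking $A^*=\langle1,\gamma\rangle$ in the proof shows that
\[
\Fq\oplus\langle1,\gamma\rangle\oplus\langle1,\gamma^2,\gamma^4,\dots,\gamma^{2\lceil m/2\rceil-2}\rangle\le\Fm^3
\]
is $2$-covering. Thus $\sat(3,2)\le\lceil m/2\rceil+3$.
\end{example}

Over a small field, a line may have too few points for this argument. We then take a larger $H$.

\begin{theorem}\label{thm:log}
For all $q$, $m$, $k$ and $\rho$,
\[
\sat(k,\rho)\le\ell(k)+\lceil\log_qm\rceil+2 .
\]
\end{theorem}

\begin{proof}
Let $b$ be the remainder of $k$ on division by $\rho$. As before, we may assume $b\ge1$. Let $\mV$ be spanned by $\lceil mb/\rho\rceil+1$ independent uniformly random vectors of $\Fm^b$. For each $x\in\Fm^{\rho-1}$, fix a member of $\mA$ containing $1$ and the entries of $x$. By Lemma \ref{lem:random}, $x$ fails to be good with probability less than $q^{-\rho}$. We can therefore fix $\mV$ so that the set $Z$ of vectors that are not good satisfies
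\begin{equation}\label{eq:Z}
|Z|<q^{N-\rho},\qquad\text{where } N:=m(\rho-1).
\end{equation}

Put $j=\lceil\log_qm\rceil+1$, so that $q^j\ge qm$. We claim that some subspace $H\le\Fm^{\rho-1}$ of dimension at most $j$ has no coset contained in $Z$. If $j\ge N$, the whole space has this property. If $j<N$ and the claim fails, Theorem \ref{thm:kakeya} gives
\[
|Z|q^{-N}\ge\exp\big(-N(q-1)q^{-j}\big)\ge\exp\big(-(\rho-1)(1-q^{-1})\big)\ge q^{-(\rho-1)},
\]
where the last step uses $1-q^{-1}\le\ln q$. This contradicts \eqref{eq:Z}.

By Proposition \ref{prop:shift}, $\Fm^{\rho+b}$ contains a $\rho$-covering subspace of dimension at most $\ell(\rho+b)+j+1$. The result follows from Corollary \ref{cor:reduce}(b).
\end{proof}

\section{Constructions}\label{sec:const}

In this section we show that optimal universal systems exist in every large dimension. The first construction has no arithmetic restriction. The other two apply in special cases and give thresholds independent of $q$.

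\subsection{A construction by completion}

We choose all but $m$ of the basis vectors at random. For each $A$ this leaves a small space $(A\mV)^\perp$, and we show that these spaces are in independent position over $\Fm$. The last $m$ vectors can then be chosen to remove all of them at once.

\begin{theorem}\label{thm:completion}
If $b\ge16m\rho^3q^{\rho(m-\rho)}$, then $\Fm^b$ contains an optimal $\rho$-universal subspace.
\end{theorem}

\begin{proof}
Let $\mR$ be a set of representatives for the orbits of $\Fm^*$ on $\mA$, and let $J=|\mR|$. Since $(\mu A)\mU=\mu(A\mU)$, it suffices to check universality for $A\in\mR$. For such $A$, the set $E_A:=\{e\in\Fm:eA\subseteq A\}$ is a subfield of $\Fm$ containing $\Fq$.

Put $n=\lceil mb/\rho\rceil-m$. By \eqref{eq:gauss} and the hypothesis on $b$,
\begin{equation}\label{eq:n}
mb-\rho m\le\rho n\le mb-\rho m+\rho-1,\qquad n\ge4\rho^2m^2J-m .
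\end{equation}
Let $\mV$ be spanned by independent uniformly random vectors $u_1,\dots,u_n\in\Fm^b$. By \eqref{eq:dual}, $X_A:=(A\mV)^\perp$ is a vector space over $E_A$.

\medskip
\noindent\emph{Step 1.} We show that, with positive probability, both of the following hold.
\begin{itemize}
\item[(i)] $\dim X_A\le\rho m$ for every $A\in\mR$.
\item[(ii)] Let $1\le t\le\rho mJ$ and $A_0,\dots,A_t\in\mR$. Let $y_1,\dots,y_t\in\Fm^b$ be linearly independent over $\Fm$, and let $y_0$ lie in their $\Fm$-span. If $Y:=\sum_{i=0}^tA_iy_i$ is contained in $\mV^\perp$, then $\dim Y\le\rho t$.
\end{itemize}

For nonzero $\lambda\in A^n$, the vector $\sum_i\lambda_iu_i$ is uniformly distributed. So the map $A^n\to\Fm^b$, $\lambda\mapsto\sum_i\lambda_iu_i$, fails to be injective with probability less than $q^{\rho n-mb}\le q^{\rho-1-\rho m}$. When it is injective, $\dim X_A=mb-\rho n\le\rho m$. By \eqref{eq:gauss}, (i) fails with probability less than $4q^{-\rho^2+\rho-1}\le1/2$.

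For a fixed $t$, there are at most $J^{t+1}q^{mbt+mt}$ choices of the data in (ii). A choice with $\dim Y\ge\rho t+1$ satisfies $Y\subseteq\mV^\perp$ with probability at most $q^{-n(\rho t+1)}$. Using \eqref{eq:n}, $J\le q^{\rho m}$ and $\rho\ge2$, the expected number of violations with this $t$ is at most
\[
J^{t+1}q^{(m+\rho m)t-n}\le q^{\frac72\rho mt-n}.
\]
Summing over $t$, we see that (ii) fails with probability at most $2q^{\frac72\rho^2m^2J-n}$. This is at most $1/2$, because $\frac12\rho^2m^2J-m\ge2$. From now on, fix $\mV$ satisfying (i) and (ii).

\medskip
\noindent\emph{Step 2.} For each $A\in\mR$, choose an $E_A$-basis $\mB_A$ of $X_A$. We claim that the family $\mB$ formed by all these bases is linearly independent over $\Fm$.

By (i), $\mB$ has at most $\rho mJ$ members. Suppose that $y_0,\dots,y_t$ is a minimal dependent subfamily, with $y_i\in\mB_{A_i}$. Then $t\ge1$, the vectors $y_1,\dots,y_t$ are independent over $\Fm$, and $y_0=\sum_{i\ge1}c_iy_i$ with every $c_i\ne0$. Each $A_iy_i$ lies in $\mV^\perp$, and $\sum_{i\ge1}A_iy_i$ has dimension $\rho t$. Hence (ii) gives
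\[
A_0y_0\subseteq A_1y_1+\dots+A_ty_t .
\]
Comparing the coefficients of $y_i$ gives $c_iA_0\subseteq A_i$, so $c_iA_0=A_i$. Since $\mR$ contains only one member of each orbit, $A_i=A_0$ and $c_i\in E_{A_0}$ for every $i$. This contradicts the independence of $\mB_{A_0}$ over $E_{A_0}$.

\medskip
\noindent\emph{Step 3.} The space $(\Fm/A^\perp)^m$ is a vector space over $E_A$, and its dimension over $\Fq$ is $\rho m$. By (i), there is an injective $E_A$-linear map $\varphi_A:X_A\to(\Fm/A^\perp)^m$. By Step 2, there is a single $\Fm$-linear map
\[
\varphi:\Fm^b\to\Fm^m,\qquad\varphi(y)=(y\cdot w_1,\dots,y\cdot w_m),
\]
such that $\varphi(y)$ reduces to $\varphi_A(y)$ modulo $(A^\perp)^m$ for every $A\in\mR$ and every $y\in\mB_A$. By $E_A$-linearity, the same holds for all $y\in X_A$.

Let $\mU=\mV+\langle w_1,\dots,w_m\rangle$, which has dimension at most $\lceil mb/\rho\rceil$. If $A\in\mR$ and $y\in(A\mU)^\perp$, then \eqref{eq:dual} gives $y\in X_A$ and $\varphi(y)\in(A^\perp)^m$. Thus $\varphi_A(y)=0$, so $y=0$. Therefore $\mU$ is $\rho$-universal.
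\end{proof}

\subsection{An explicit construction when \texorpdfstring{$\gcd(m,\rho)=1$}{gcd(m,rho)=1}}

In this subsection we assume that $\gcd(m,\rho)=1$, so that $\sigma:z\mapsto z^{q^\rho}$ generates the Galois group of $\Fm/\Fq$. Put $\varepsilon=(-1)^{\rho+1}$. Maps of $\Fm$ are applied to vectors coordinatewise.

Optimal codes that are only $\Fq$-linear exist for all matrix sizes. We will simulate such a code by an $\Fm$-linear one, using copies of $\mM$ to apply a conjugate of $\sigma$.

Let $A\in\mA$ have basis $a_1,\dots,a_\rho$. By Lemma \ref{lem:moore}, for each $\xi\in\Fm$ there is a unique $z\in\Fm^\rho$ with
\begin{equation}\label{eq:tau}
\sum_ia_iz_i=\xi,\qquad\sum_ia_iz_i^{q^l}=0\quad(1\le l<\rho).
\end{equation}
Define $\tau_A(\xi):=\varepsilon\sum_ia_i\sigma(z_i)$. The norm computation in the next lemma is the one underlying Sheekey's twisted Gabidulin codes \cite{Sheekey}.

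\begin{lemma}\label{lem:tau}
For each $A\in\mA$ there is $x\in\Fm^*$ such that $\tau_A(xe)=x\sigma(e)$ for all $e\in\Fm$.
\end{lemma}

\begin{proof}
Let $R_l=(a_1^{q^{-l}},\dots,a_\rho^{q^{-l}})$ for $0\le l\le\rho$, and let $D=\det(R_0,\dots,R_{\rho-1})$. Then $D\ne0$ and $\det(R_1,\dots,R_\rho)=D^{1/q}$. For $z$ as in \eqref{eq:tau}, we have
\[
R_0\cdot z=\xi,\qquad R_l\cdot z=0\quad(1\le l<\rho),\qquad R_\rho\cdot z=\varepsilon\,\sigma^{-1}(\tau_A(\xi)).
\]
The square matrix with rows $(R_l,R_l\cdot z)$, $0\le l\le\rho$, is singular. Expanding its determinant along the last column gives
\[
(-1)^\rho D^{1/q}\xi+\varepsilon D\,\sigma^{-1}(\tau_A(\xi))=0 .
\]
Hence $\tau_A(\xi)=\eta\,\sigma(\xi)$, where $\eta=\sigma(D^{1/q}/D)$ has norm $1$ over $\Fq$. By Hilbert's Theorem 90, $\eta=x/\sigma(x)$ for some $x\ne0$.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $c\ge\rho$ and $r=\lceil mc/\rho\rceil$. There are $\Fq$-linear maps $\Psi_1,\dots,\Psi_r:\Fm\to\Fm^c$ such that $\Psi_1(A)+\dots+\Psi_r(A)=\Fm^c$ for every $A\in\mA$.
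\end{lemma}

\begin{proof}
Let $F=\F_{q^r}$ have basis $\theta_1,\dots,\theta_r$. Since $r\ge m$ and $\rho r\ge mc$, there are an $\Fq$-linear injection $\iota:\Fm\to F$ and an $\Fq$-linear surjection $\pi:F^\rho\to\Fm^c$. Put
\[
\Psi_i(e)=\pi\big(\iota(e)\theta_i,\ \iota(e)\theta_i^q,\ \dots,\ \iota(e)\theta_i^{q^{\rho-1}}\big).
\]
Lemma \ref{lem:moore}, applied to a basis of $\iota(A)$, gives $\sum_i\Psi_i(A)=\pi(F^\rho)=\Fm^c$.
\end{proof}

\begin{theorem}\label{thm:coprime}
If $\gcd(m,\rho)=1$ and $b\ge(2\rho-1)(1+(m-1)\rho)$, then $\Fm^b$ contains an optimal $\rho$-universal subspace.
\end{theorem}

\begin{proof}
Choose $c\equiv b\pmod\rho$ with $\rho\le c\le2\rho-1$. Adding a copy of $\mM$ preserves optimality and raises $b$ by $\rho$, so we may assume that $b=c(1+(m-1)\rho)$.

Take $r$ and the maps $\Psi_i$ from Lemma \ref{lem:psi}. Every $\Fq$-linear map of $\Fm$ is given by a linearized polynomial, and the powers of $\sigma$ exhaust the Galois group. So there are vectors $g_{ij}\in\Fm^c$ with
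\[
\Psi_i(e)=\sum_{j=0}^{m-1}\sigma^j(e\,g_{ij}).
\]
Divide the coordinates of $\Fm^b$ into blocks of length $c$. Call them $y_j$ for $0\le j<m$, and $y_{j,l}$ for $1\le j<m$ and $1\le l<\rho$. Let $\mU$ consist of the vectors given by
\[
y_j=\sum_{i=1}^rt_ig_{ij}-z_j+\varepsilon\,\sigma(z_{j+1}),\qquad y_{j,l}=z_j^{q^l},
\]
where $t_1,\dots,t_r\in\Fq$ and $z_1,\dots,z_{m-1}\in\Fm^c$ are arbitrary, and $z_0=z_m=0$. Then
\[
\dim\mU\le r+(m-1)mc=\lceil mb/\rho\rceil .
\]

Fix $A\in\mA$, write $\tau=\tau_A$, and take $x$ from Lemma \ref{lem:tau}. By Lemma \ref{lem:moore}, $A\mU$ projects onto the space of the blocks $y_{j,l}$. It therefore suffices to show that $A\mU$ contains every vector in which all $y_{j,l}$ vanish. Apply \eqref{eq:tau} to each coordinate of each $z_j$. This shows that $A\mU$ contains the vector with all $y_{j,l}=0$ and
\begin{equation}\label{eq:chain}
y_j=\sum_i\alpha_ig_{ij}-\xi_j+\tau(\xi_{j+1})\qquad(0\le j<m),
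\end{equation}
for any $\alpha_1,\dots,\alpha_r\in A$ and $\xi_1,\dots,\xi_{m-1}\in\Fm^c$, where $\xi_0=\xi_m=0$.

It remains to solve \eqref{eq:chain} for given $y_0,\dots,y_{m-1}$. By Lemma \ref{lem:tau},
\[
\sum_{j=0}^{m-1}\tau^j\Big(\sum_i\alpha_ig_{ij}\Big)=x\sum_i\Psi_i(\alpha_i/x).
\]
Since $x^{-1}A\in\mA$, Lemma \ref{lem:psi} lets us choose $\alpha_i\in A$ so that this equals $\sum_j\tau^j(y_j)$. Put
\[
d_j=\sum_i\alpha_ig_{ij}-y_j,\qquad\xi_j=\sum_{h=j}^{m-1}\tau^{h-j}(d_h).
\]
Then $\xi_m=0$, and $\xi_0=0$ by the choice of the $\alpha_i$. Also $\xi_j-\tau(\xi_{j+1})=d_j$, which is \eqref{eq:chain}.
\end{proof}

\begin{remark}
Take $\rho=2$ and pass to orthogonal complements. For every $q$, every odd $m\ge3$ and every $b\ge6m-3$, we obtain an explicit scattered subspace of $\Fm^b$ of dimension $\lfloor mb/2\rfloor$.
\end{remark}

\subsection{Systems meeting the lower bound}

If $\rho\mid mb$, optimal universal systems correspond to MRD codes (Remark \ref{rem:codes}). Their existence for large $b$, with a threshold independent of $q$, is a theorem of Giannoni and Neri \cite{GN}; see \cite{Giannoni} for related constructions over auxiliary fields. We claim no novelty for the next proposition, and include a proof so that the threshold used below can be checked.

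\begin{proposition}\label{prop:div}
If $\rho\mid mb$ and $b\ge\rho(m\rho+1)$, then $\Fm^b$ contains an optimal $\rho$-universal subspace.
\end{proposition}

\begin{proof}
Write $m=gm'$ and $\rho=g\rho'$ with $g=\gcd(m,\rho)$, so that $\rho'\mid b$. Let $r=m\rho+1$, $F=\F_{q^r}$ and $F'=\F_{q^{mr}}$. Since $\gcd(r,m)=1$, the $F$-span of any $A\in\mA$ is a $\rho$-dimensional $F$-subspace of $F'$.

Let $\mV$ be the $F$-span of $m'$ independent uniformly random vectors of $(F')^{\rho'}$. Lemma \ref{lem:random} for the extension $F'/F$ shows that $A\mV\ne(F')^{\rho'}$ with probability less than $1/(q^r-1)$. By \eqref{eq:gauss}, some $\mV$ satisfies $A\mV=(F')^{\rho'}$ for every $A\in\mA$. Identifying $(F')^{\rho'}$ with $\Fm^{r\rho'}$, we obtain a $\rho$-universal subspace of dimension $rm'=m(r\rho')/\rho$.

Since $r\rho'\equiv\rho'\pmod\rho$, we can write $b=jr\rho'+t\rho$ with $0\le j<g$ and $t\ge0$. Take the direct sum of $j$ copies of $\mV$ and $t$ copies of $\mM$.
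\end{proof}

\begin{theorem}\label{thm:exact}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $k\ge17m\rho^3q^{\rho(m-\rho)}$;
\item[(b)] $k\ge2m\rho^2$ and $\gcd(m,\rho)=1$;
\item[(c)] $k\ge2m\rho^2$ and $\rho\mid mk$.
\end{itemize}
Then $\sat(k,\rho)\le\ell(k)$. Consequently, unless $q=2$ and $\rho\mid mk-1$,
\[
\sat(k,\rho)=\left\lceil\frac{mk}{\rho}\right\rceil-m+\rho .
\]
\end{theorem}

\begin{proof}
In the three cases, $b=k-\rho$ satisfies the hypothesis of Theorem \ref{thm:completion}, Theorem \ref{thm:coprime} and Proposition \ref{prop:div}, respectively. The upper bound follows from Corollary \ref{cor:reduce}(a), and the equality from \eqref{eq:BBB}.
\end{proof}

\section{Conclusion}

Together with the lower bound of \cite{BBB}, our results give the following outside the binary exception:
\begin{align*}
0\le\sat(k,\rho)-\ell(k)&\le\lceil\log_qm\rceil+2, &&\text{always;}\\
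\sat(k,\rho)-\ell(k)&\in\{0,1\}, &&\text{for } q\ge m(\rho-1);\\
\sat(k,\rho)-\ell(k)&=0, &&\text{for } k\ge17m\rho^3q^{\rho(m-\rho)};\\
\sat(k,\rho)-\ell(k)&=0, &&\text{for } k\ge2m\rho^2,\text{ if }\gcd(m,\rho)=1\text{ or }\rho\mid mk;\\
\sat(k,\rho)-\ell(k)&=0, &&\text{for } \rho=2,\ k\ge4\text{ and }mk\text{ even}.
\end{align*}
In the binary exception the upper bounds still hold, but we have not excluded the value $\ell(k)-1$.

For each $q>2$ and each $m$, the lower bound thus fails to be tight for only finitely many pairs $(k,\rho)$. This answers the tightness question of \cite{BBM} up to a finite set. Moreover, for each $m$, the inequality $\sat(k,\rho)\le\ell(k)+1$ holds for all but finitely many triples $(q,k,\rho)$.

These results do not determine $\sat(k,\rho)$ for all parameters. Besides the binary exception, three questions remain open.
\begin{itemize}
\item[(a)] For large $q$ and small $k$, when is the value $\ell(k)$ and when is it $\ell(k)+1$? Both values occur, by \cite{BBM,Zullo}.
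\item[(b)] Can the term $\lceil\log_qm\rceil$ be replaced by a constant? For $(k,\rho)=(3,2)$ and fixed $q$, this would give $1$-saturating sets of size $O(q^{m/2})$ in $\PG(2,q^m)$ for every $m$. The general bounds that we know for such sets also carry a logarithmic factor \cite{Nagy}.
\item[(c)] Can the threshold in Theorem \ref{thm:exact} be made independent of $q$ when $\gcd(m,\rho)>1$ and $\rho\nmid mk$?
\end{itemize}

\end{document}
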